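\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Se}{\mathcal S_e}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Global smooth axisymmetric solutions to 2D rotating shallow water and Euler--Poisson equations near vortices of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
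\maketitle

\begin{abstract}
For the 2D rotating shallow water equations and the 2D Euler--Poisson equations of electrons, small localized perturbations of the rest state are known to stay smooth for all time when the potential vorticity is constant. For axisymmetric flows we remove this constraint, and we replace the rest state by a localized steady vortex of any size. Every small localized axisymmetric perturbation of such a vortex produces a global smooth solution, which converges to a nearby vortex at the rate $t^{-1+\eta}$, with $\eta>0$ arbitrarily small. In the Euler--Poisson case the adiabatic exponent lies in $[1,2]$; near the rest state any pressure law is allowed. Following an idea of Hou and Yin for Chaplygin gases, we separate the non-decaying part of the flow by means of a nonlinear ODE. The remainder solves a quasilinear Klein--Gordon equation with large variable coefficients. No spectral assumption is needed, because the balance of forces in the vortex excludes both trapped modes and a threshold resonance.
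\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the long time behavior of smooth axisymmetric flows with vorticity in a 2D gas driven by a Coriolis force or an electrostatic force. The Cauchy problem reads
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\\
&\p_tu+u\cdot\nabla u+fu^\perp+\frac{\nabla P(\rho)}{\rho}=\kappa\nabla\Phi,\qquad \Delta\Phi=\rho-1,\\
&\rho(0,x)=\rho_0(x),\quad u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
Here $x\in\R^2$, $u^\perp=(-u_2,u_1)$, the pressure $P$ is smooth with $P'>0$ on $(0,\infty)$, and the constants $f\in\R$, $\kappa\ge0$ are not both zero. After rescaling $t$ and $x$ we may assume
\[
f^2+\kappa=1,\qquad P'(1)=1.
\]
For $f=1$, $\kappa=0$, $P=\rho^2/2$, these are the \emph{rotating shallow water equations}, $\rho$ is the depth, and $\Phi$ plays no role. For $f=0$, $\kappa=1$, they are the \emph{Euler--Poisson equations} of electrons in a fixed ion background.

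The potential vorticity $(f+\curl u)/\rho$ is constant along particle paths. If it equals $f$ everywhere, then \eqref{sys} reduces to a quasilinear Klein--Gordon system. Otherwise the flow cannot return to rest. The adjustment problem, which goes back to Rossby \cite{Rossby}, asks whether the flow then sheds waves and settles to a steady state without breaking.

Let $\Se$ be the space of real even Schwartz functions on $\R$, and set
\[
|g|_N=\sum_{j\le N}\sup_r\jb r^N|g^{(j)}(r)|,\qquad \jb r=(1+r^2)^{1/2}.
\]
With $r=|x|$, a \emph{state} is a pair
\[
\rho=\rho(r)>0,\qquad u=\zeta(r)x+\Omega(r)x^\perp,\qquad \rho-1,\ \zeta,\ \Omega\in\Se.
\]
If $\kappa>0$, we also require neutrality, $\int(\rho-1)dx=0$. Then $\nabla\Phi=\Psi(r)x$ with
\[
\Psi(r)=\frac1{r^2}\int_0^r(\rho(s)-1)s\,ds\in\Se.
\]
If $\kappa=0$, we put $\Psi=0$. A \emph{vortex} is a state with $\zeta=0$ that solves \eqref{sys}, that is,
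\begin{equation}\label{balance}
\frac{P'(\rho)\rho'}{r\rho}=\Omega(\Omega+f)+\kappa\Psi.
\end{equation}
The distance of an initial state $(\rho_0,u_0)$ from a vortex $(\rho_*,u_*)$ is measured by
\[
\ve=|\rho_0-\rho_*|_{N_0}+|\zeta_0|_{N_0}+|\Omega_0-\Omega_*|_{N_0}.
\]
Our main result is the following.

\head{Theorem 1.1.} {\it Let $(\rho_*,u_*)$ be a vortex, and assume one of the following:

(i) $f=1$, $\kappa=0$, $P=\rho^2/2$, and the vortex is arbitrary;

(ii) $f=0$, $\kappa=1$, $P=\rho^\gamma/\gamma$ with $1\le\gamma\le2$, and the vortex is arbitrary;

(iii) $f,\kappa,P$ are arbitrary, and $(\rho_*,u_*)=(1,0)$.

\noindent For each $0<\eta\le\frac1{20}$ there exist $N_0\in\mathbb N$ and $\ve_0,C>0$ such that, for every initial state with $\ve\le\ve_0$, problem \eqref{sys} has a global smooth axisymmetric solution. Moreover, there is a vortex $(\bar\rho,\bar u)$ with $|\bar\rho-\rho_*|_3+|\bar\Omega-\Omega_*|_3\le C\ve$ such that, for $t\ge0$ and $x\in\R^2$,
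\begin{equation}\label{main}
\sum_{|\alpha|\le2}\big|\nabla_x^\alpha(\rho-\bar\rho,\,u-\bar u)(t,x)\big|\le\frac{C\ve}{1+t+r}\Big(\frac{1+t}{1+r}\Big)^\eta .
\end{equation}}

\head{Remark 1.1.} {\it In case (i), every $\Omega_*\in\Se$ for which $\rho_*(r)=1-\int_r^\infty\Omega_*(\Omega_*+1)s\,ds$ is positive gives a vortex. Its vorticity and its Froude number can be arbitrarily large, and its potential vorticity can change sign.}

\head{Remark 1.2.} {\it The limit $(\bar\rho,\bar u)$ is computed from the initial data by solving the nonlinear ODE \eqref{ODE}. Each particle carries the same potential vorticity in the limit as at $t=0$. Hence, even in case (iii), the limit is not the rest state unless $\curl u_0=f(\rho_0-1)$.}

\head{Remark 1.3.} {\it The assumptions (i)--(iii) are used only to verify condition (H) of Section 2. The conclusion holds for all $f,\kappa,P$ and all vortices that satisfy (H). The symmetry of the perturbation is essential to the proof, and nothing is claimed for non-symmetric data.}

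\medskip
We next review the results closest to Theorem 1.1. When $f=\kappa=0$:

$\bullet$ Alinhac \cite{Alinhac} proved that small axisymmetric perturbations of a polytropic gas at rest blow up at a time of order $\ve^{-2}$.

$\bullet$ Hou and Yin \cite{HY} proved that for the Chaplygin gas such perturbations exist globally, also when the vorticity is not zero. Their proof relies on the null conditions satisfied by this pressure law.

For the rotating shallow water equations:

$\bullet$ Cheng and Xie \cite{CX} obtained global solutions for small data with constant potential vorticity, without symmetry. For data of size $\ve$ whose potential vorticity varies by $\nu$, they obtained a lifespan of at least $c\,\nu^{-1/(1+C\ve)}$. The global result of Cheng, Qu and Xie \cite{CQX} in one space dimension also assumes constant potential vorticity.

$\bullet$ Without smallness, singularities can form; see \cite{CQX}, Huang and Xie \cite{HX} (which includes axisymmetric flows), and Chen and Xie \cite{ChX}.

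$\bullet$ Zeitlin, Medvedev and Plougonven \cite{ZMP} described the adjustment of straight fronts in Lagrangian variables. They found the adjusted state from an ODE and showed that it traps no linear waves; see \cite{Z} for the axisymmetric setting. These works do not prove global regularity or convergence for the nonlinear flow.

For the Euler--Poisson equations of electrons:

$\bullet$ Small irrotational solutions are global by Guo \cite{Guo} in 3D, by Jang \cite{Jang} for radial 2D flows without swirl, and by Ionescu and Pausader \cite{IP} and Li and Wu \cite{LW} in 2D without symmetry.

$\bullet$ For the related 3D Euler--Maxwell system with vorticity, Ionescu and Lie \cite{IL} proved a lower bound on the lifespan that depends only on the size of the vorticity.

To our knowledge, Theorem 1.1 is new for both systems already in case (iii).

Let us comment on the proof. The starting point is the idea of \cite{HY}: the swirl forces a part of the density that does not decay, and this part should be removed exactly, through a nonlinear ODE for the radial balance of forces. In \cite{HY} the ODE is solved at each time. We solve it once, after labelling the circles of fluid in the manner of \cite{ZMP,Z}, so that their mass and angular momentum become given functions. This produces the final vortex $(\bar\rho,\bar u)$. If the circle of final radius $a$ has radius $a\sqrt{1+2\phi(t,a)}$ at time $t$, then \eqref{sys} becomes one quasilinear Klein--Gordon equation for $\phi$, viewed as a radial function on $\R^4$. Its coefficients depend on $a\p_a\phi$, for which the linear decay rate is only $t^{-1}$. Three points remain.

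First, the linear operator has large variable coefficients, so it does not commute with Lorentz boosts, and it might have eigenvalues. Using \eqref{balance}, we find that its potential is zero in case (i) and nonnegative in case (ii). This gives weighted dispersive estimates through an eigenfunction expansion.

Second, the nonlinearity is quadratic. Only the term $a\,\p_a\phi\,\p_a^2\phi$ is critical, and only for large $a$. We remove it by Shatah's normal form \cite{Shatah} for the \emph{flat one-dimensional} Klein--Gordon operator. All errors gain a factor $1/a$, so no normal form adapted to the vortex is needed. (For normal forms in the flat 2D problem, see \cite{OTT}.)

Third, the rate in \eqref{main} is too weak for the energy method where $r\ll t$. The coefficients in the energy inequality behave better than this on average. We prove that their time integral grows at most logarithmically, by using a kernel bound for sources in the distant past and a Strichartz estimate for the others.

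The paper is arranged as follows. Section 2 derives the equation for $\phi$ and constructs the final vortex. Section 3 treats the linearized equation and Section 4 the quadratic terms. Decay and energy estimates are proved in Sections 5 and 6, and Theorem 1.1 in Section 7.

We use these conventions.

$\bullet$ In Sections 2--6, $X\in\R^4$ and $a=|X|$. Unless they carry the subscript $x$, the operators $\nabla,\dive,\Delta$ act in $X$, and $\p=(\p_t,\nabla)$, $D=X\cdot\nabla$. On radial functions, $D=a\p_a$ and $\Delta=\p_a^2+\frac3a\p_a$.

$\bullet$ We identify $g\in\Se$ with the Schwartz function $g(|X|)$. Each Schwartz seminorm of the latter is bounded by a multiple of some $|g|_N$.

$\bullet$ Constants in $\ls$ and $\approx$ depend only on $f,\kappa,P,\eta$ and $(\rho_*,u_*)$.

$\bullet$ We fix $\delta=\eta/4$ and an integer $n\ge3+20/\delta$, and set
\[
\tau=1+t,\qquad d=d(t,a)=\frac1{\tau+\jb a}\Big(\frac\tau{\jb a}\Big)^\eta.
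\]
Note that $d\le\jb a^{-1}$ and $d\le\tau^{-1+\eta}$.

$\bullet$ For radial $g$,
\[
[g]=\sup_X\big(|g|+|Dg|+\jb a|\Delta g|\big),\qquad
\|g\|_{j,\sigma}=\sum_{|\alpha|\le j}\int_{\R^4}a^{-3/2}\jb a^\sigma|\nabla^\alpha g|\,dX.
\]
Since $a^3\p_ag=\int_0^as^3\Delta g\,ds$, we have $|\nabla g|\le[g]$.

\section{Some preliminaries}

We first recall the local theory. If $\kappa>0$, regard $\nabla_x\Phi$ as an unknown with
\[
\p_t\nabla_x\Phi=-\nabla_x\Delta_x^{-1}\dive_x(\rho u).
\]
The operator on the right is bounded on $H^s$. On axisymmetric fields it is the pointwise projection onto the radial direction, so there it is also bounded on polynomially weighted $H^s$. Thus \eqref{sys} is a symmetrizable hyperbolic system with terms of order zero. By the classical energy method \cite{Kato,Majda}, each initial state has a unique smooth solution with $(\rho-1,u)\in H^\infty$, and this solution continues as long as $\|(\rho,\rho^{-1},u)\|_{W^{1,\infty}}$ stays bounded. By uniqueness and weighted energy estimates, it is a state at each time and is smooth in $t$ for the topology of $\Se$.

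Let $(\bar\rho,\bar\Omega)$ be the density and angular velocity of any state, let $\bar\Psi$ be the corresponding function $\Psi$, and put
\[
c=\sqrt{P'(\bar\rho)},\qquad \beta=\frac{\bar\rho'}{a\bar\rho},\qquad \mu=\bar\Omega+\frac f2 .
\]
Let $\phi\in\Se$ satisfy $1+2\phi>0$ and $J:=1+2\phi+D\phi>0$. We define the rearrangement $(\rho,\Omega)=\cT_\phi(\bar\rho,\bar\Omega)$ by
\begin{equation}\label{rearr}
R=a\sqrt{1+2\phi},\qquad \rho(R)=\frac{\bar\rho(a)}{J},\qquad \Omega(R)+\frac f2=\frac{\mu(a)}{1+2\phi}.
\end{equation}
Since $R\p_aR=aJ$, it moves the circle of radius $a$ to radius $R$, and preserves both the enclosed mass and the angular momentum $r^2(\Omega+f/2)$. Since $R-a$ is an odd Schwartz function, it maps states to states. Set
\begin{equation}\label{F}
\cF(\phi;\bar\rho,\bar\Omega)=(1+2\phi)P'\Big(\frac{\bar\rho}J\Big)\Big(\frac{\Delta\phi}{J^2}-\frac\beta J\Big)+\frac{\mu^2}{1+2\phi}-\frac{f^2}4(1+2\phi)+\kappa(\bar\Psi-\phi).
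\end{equation}

\head{Lemma 2.1.} {\it (1) $\cT_\phi(\bar\rho,\bar\Omega)$ is a vortex if and only if $\cF(\phi;\bar\rho,\bar\Omega)=0$.

(2) If $(\rho_0,\Omega_0)=\cT_{\phi_0}(\bar\rho,\bar\Omega)$, then the solution of \eqref{sys} has the form $(\rho,\Omega)(t)=\cT_{\phi(t)}(\bar\rho,\bar\Omega)$, $\zeta(t,R)=\p_t\phi/(1+2\phi)$, where $\phi(0)=\phi_0$ and
\begin{equation}\label{lag}
\p_t^2\phi=\cF(\phi;\bar\rho,\bar\Omega)+\frac{(\p_t\phi)^2}{1+2\phi}.
\end{equation}

(3) If $(\bar\rho,\bar\Omega)$ is a vortex, then \eqref{lag} reads
\begin{equation}\label{KG}
\p_t^2\phi+A\phi=q\Delta\phi+Q,\qquad A=1+\cL,
\end{equation}
where
\begin{gather}
\cL=-\bar\rho^{-1}\dive(\bar\rho c^2\nabla\,\cdot\,)+U,\qquad U=2\beta\big(c^2-\bar\rho P''(\bar\rho)\big)-2\kappa\bar\Psi,\label{L}\\
q=\frac{1+2\phi}{J^2}P'\Big(\frac{\bar\rho}J\Big)-c^2,\qquad Q=\beta\,Q_1(\bar\rho,\phi,D\phi)+\frac{4\mu^2\phi^2+(\p_t\phi)^2}{1+2\phi},\label{qQ}
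\end{gather}
and the smooth function $Q_1$ vanishes to second order at $(\phi,D\phi)=0$.}

\head{Proof.} From $R\p_aR=aJ$, $\p_aJ=a\Delta\phi$ and the preservation of mass, we get at $r=R(a)$
\[
\frac{\rho'}{r\rho}=\frac\beta J-\frac{\Delta\phi}{J^2},\qquad
\Omega(\Omega+f)=\frac{\mu^2}{(1+2\phi)^2}-\frac{f^2}4,\qquad
\kappa\Psi=\kappa\frac{\bar\Psi-\phi}{1+2\phi}.
\]
Therefore
\begin{equation}\label{force}
\Omega(\Omega+f)+\kappa\Psi-\frac{P'(\rho)\rho'}{r\rho}=\frac{\cF}{1+2\phi},
\end{equation}
which proves (1).

For (2), solve $\p_tR=R\zeta(t,R)$ with $R(0,a)=a\sqrt{1+2\phi_0}$, and define $\phi(t)\in\Se$ by $R^2=a^2(1+2\phi)$. The mass equation and the angular part of the momentum equation say that $\rho R\p_aR$ and $R^2(\Omega+f/2)$ do not depend on $t$. This is \eqref{rearr}. The radial part says that $\p_t^2R/R$ equals the left side of \eqref{force}. Since $a^{-2}R\p_t^2R=\p_t^2\phi-(\p_t\phi)^2/(1+2\phi)$, we obtain \eqref{lag}.

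For a vortex, $\cF(0)=0$, that is, $\mu^2=f^2/4+c^2\beta-\kappa\bar\Psi$. The linear part of $\cF$ at $\phi=0$ is
\[
c^2\Delta\phi+\beta\big(c^2+\bar\rho P''(\bar\rho)\big)D\phi+\Big(2\beta\bar\rho P''(\bar\rho)-2\mu^2-\frac{f^2}2-\kappa\Big)\phi .
\]
Inserting the value of $\mu^2$ and $f^2+\kappa=1$ turns this into $-A\phi$. The remaining terms are those in \eqref{qQ}. \done

For a vortex $(\bar\rho,\bar\Omega)$, let $h$ be the smooth radial solution of $\cL h=0$ with $h(0)=1$. We shall use the condition
\[
\inf_{a\ge0}h(a)>0.\tag{H}
\]

\head{Lemma 2.2.} {\it (1) The function $h$ is bounded, and it depends continuously in $L^\infty$ on the vortex, for the norm $|\cdot|_5$.

(2) If (H) holds, then $\cL\ge0$ on $L^2(\bar\rho\,dX)$, and $\int\bar\rho\,\psi A\psi\,dX\approx\|\psi\|_{H^1}^2$.

(3) In each case of Theorem 1.1, the vortex $(\rho_*,\Omega_*)$ satisfies (H).}

\head{Proof.} The function $h$ solves the Volterra equation
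\begin{equation}\label{volt}
h(a)=1+\int_0^a\Big(\int_s^a\frac{db}{\bar\rho c^2b^3}\Big)(\bar\rho Uh)(s)\,s^3ds,
\end{equation}
whose kernel is $O(s|U(s)|)$. Gronwall's inequality gives (1).

For real $\psi\in C_c^\infty$ we have $\int\bar\rho\,\psi\cL\psi=\int\bar\rho c^2h^2|\nabla(\psi/h)|^2\ge0$. So the quadratic form of $A$ controls $\|\psi\|_{L^2}^2$. As $U$ is bounded, it then also controls $\|\nabla\psi\|^2_{L^2}$. This is (2).

By \eqref{volt}, $U\ge0$ implies $h\ge1$, so for (3) it suffices to show $U\ge0$. In case (iii), $U=0$. If $P=\rho^\gamma/\gamma$, then $U=2(2-\gamma)c^2\beta-2\kappa\Psi_*$, and \eqref{balance} gives
\[
U=2(2-\gamma)\,\Omega_*(\Omega_*+f)-2(\gamma-1)\kappa\Psi_*.
\]
Thus $U=0$ in case (i). In case (ii), $\rho_*-1=2\Psi_*+D\Psi_*$, so $\rho_*'/a=\Delta\Psi_*$, and \eqref{balance} becomes
\[
c^2\rho_*^{-1}\Delta\Psi_*-\Psi_*=\Omega_*^2\ge0 .
\]
Since $\Psi_*$ tends to zero at infinity, the maximum principle gives $\Psi_*\le0$. Hence $U\ge0$ for $1\le\gamma\le2$. \done

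We now separate the non-decaying part of the flow.

\head{Lemma 2.3.} {\it Let the vortex $(\rho_*,\Omega_*)$ satisfy (H), and let $N_1\ge5$. If $N_0$ is large and $\ve$ is small, there exist a vortex $(\bar\rho,\bar\Omega)$ and $\phi_0\in\Se$ such that
\[
(\rho_0,\Omega_0)=\cT_{\phi_0}(\bar\rho,\bar\Omega),\qquad
|\bar\rho-\rho_*|_{N_1}+|\bar\Omega-\Omega_*|_{N_1}+|\phi_0|_{N_1}\le C_{N_1}\ve .
\]}

\head{Proof.} We solve the nonlinear ODE
\begin{equation}\label{ODE}
\cF(\psi;\rho_0,\Omega_0)=0 .
\end{equation}
Let $p=N_1+4$, and let $Y^s$ be the space of radial $\psi$ with $\jb X^p\psi\in H^s(\R^4)$. The space $H^p$ is an algebra, and $H^p\cdot Y^p\subset Y^p$. If $\psi\in Y^{p+2}$, then $D\psi\in H^p$, and in \eqref{F} this function enters only through the coefficients of $\Delta\psi\in Y^p$ and $\beta\in Y^p$. Hence, for $N_0$ large, $\cF$ maps a ball of $Y^{p+2}$ into $Y^p$, and both $\cF$ and $\p_\psi\cF$ are Lipschitz in $(\psi,\rho_0,\Omega_0)$ near $(0,\rho_*,\Omega_*)$. At that point $\cF=0$ and $\p_\psi\cF=-A_*$, where $A_*$ is the operator $A$ of the vortex $(\rho_*,\Omega_*)$.

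By Lemma 2.2 (2) and elliptic regularity, $A_*:H^{p+2}\to H^p$ is an isomorphism. Conjugation by $\jb{\nu X}^p$ changes it by $O(\nu)$ in operator norm. Taking $\nu>0$ small shows that $A_*:Y^{p+2}\to Y^p$ is an isomorphism. The contraction principle gives a solution of \eqref{ODE} with $|\psi|_{N_1+3}\le C\|\psi\|_{Y^{p+2}}\le C\ve$. It is smooth by elliptic regularity.

Equation \eqref{ODE} can be written as $b_1\Delta\psi-b_0\psi=g$, where $b_0,b_1\to1$ as $a\to\infty$ and $|g|\le C(|\rho_0'/a|+|\Omega_0|+|\Psi_0|)$. Comparison with $\pm C_ma^{-m}$ for large $a$ gives $\psi=O(a^{-m})$ for every $m$. The same decay follows for $\Delta\psi$, then for $\p_a\psi$, and then, by differentiating the ODE, for all derivatives. So $\psi\in\Se$.

By Lemma 2.1 (1), $(\bar\rho,\bar\Omega):=\cT_\psi(\rho_0,\Omega_0)$ is a vortex. The inverse rearrangement is $\cT_{\phi_0}$, where $1+2\phi_0(a\sqrt{1+2\psi})=(1+2\psi)^{-1}$. The estimate follows from \eqref{rearr}, the chain rule and the mean value theorem. \done

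From now on $(\bar\rho,\bar\Omega)$ is the vortex of Lemma 2.3, with $N_1$ sufficiently large in terms of $n$, and $\phi$ is the solution of \eqref{KG} given by Lemma 2.1. The only bounds on this vortex that we use are
\[
|\bar\rho-1|_{N_1}+|\bar\Omega|_{N_1}\ls1,\qquad \bar\rho\approx1,\qquad h\approx1.
\]
They are uniform for small $\ve$, by Lemmas 2.2 and 2.3. Computing time derivatives from \eqref{KG}, we also have
\begin{equation}\label{data}
|\p^\alpha\phi(0,X)|\ls\ve\jb a^{-5},\qquad|\alpha|\le2n .
\end{equation}

Fix $C_0\ge1+2\sup c$ such that $|U|\le\frac12$ for $a\ge C_0$. Let $w_0$ be smooth and nondecreasing, with $w_0(s)=1$ for $s\le0$ and $w_0(s)=s$ for $s\ge2$. Set
\[
w=w_0(a-C_0\tau),\qquad E(t)=\sum_{|\alpha|\le2n}\|w\,\p^\alpha\phi(t)\|_{L^2(\R^4)}.
\]
Until the end of Section 6 we assume that, on an interval $[0,T]$ of existence,
\begin{equation}\label{boot}
E(t)\le\ve_1\tau^\delta,\qquad \sum_{|\alpha|\le n}\jb a|\p^\alpha\phi|\le\ve_1d,\qquad \ve_1=M\ve .
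\end{equation}
Here $M\ge1$ will be chosen in Section 7, $\ve_1$ is small, and $\ve_1^2\le\ve$. Implicit constants do not depend on $M$ or $T$.

\head{Lemma 2.4.} {\it On $[0,T]$,
\begin{align}
\jb a^{3/2}w\,|\p^\alpha\phi|&\ls E(t),&&|\alpha|\le2n-3,\label{sob}\\
\jb a|\p^\alpha\phi|&\ls\ve_1\tau^\delta d\le\ve_1,&&|\alpha|\le n+20.\label{interp}
\end{align}}

\head{Proof.} The sphere of radius $a$ carries the centers of $\gtrsim\jb a^3$ disjoint unit balls, and a radial function has the same rotation-invariant Sobolev norms on all of them. So \eqref{sob} follows from the embedding $H^3\subset L^\infty$ on a unit ball.

Since $w\gtrsim(\tau+\jb a)/\tau$, \eqref{sob} and \eqref{boot} give $\jb a|\p^\alpha\phi|\ls\ve_1\tau d$ for $|\alpha|\le2n-3$. This proves \eqref{interp} for $t\le1$. For $t\ge1$, use on the cylinder $[t-1,t]\times B(X,1)$ the interpolation inequality
\[
\|\phi\|_{C^{n+20}}\ls\|\phi\|_{C^n}^{1-\nu}\|\phi\|_{C^{2n-3}}^{\nu},\qquad\nu=\frac{20}{n-3}\le\delta,
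\]
together with the second bound in \eqref{boot}. \done

\section{On the analysis of the linearized equation}

We make the Liouville change of variables
\[
y=\int_0^a\frac{ds}{c(s)}\approx a,\qquad \omega=(a^3\bar\rho c)^{1/2}=y^{3/2}\varpi(y).
\]
The function $\varpi\approx1$ is smooth and even. Since $a-y$ converges rapidly to a constant, $|\varpi^{(j)}|\ls\jb y^{-1-j}$ for $1\le j\le3$. On radial functions $\cL=-\omega^{-2}\p_y\omega^2\p_y+U$. So $\psi\mapsto\omega\psi$ is, up to a constant factor, a unitary equivalence between $\cL$ and the operator on $L^2(0,\infty)$
\[
\cH=-\p_y^2+V,\qquad V=\frac3{4y^2}+W,\qquad W=\frac{\varpi''+3\varpi'/y}{\varpi}+U.
\]
Here $|W|+|yW'|\ls\jb y^{-3}$, and both endpoints are in the limit point case.

For $k>0$, let $v_0$ and $v_+$ be the solutions of $-v''+Vv=k^2v$ with $v_0\sim y^{3/2}$ as $y\to0$ and $v_+\sim e^{iky}$ as $y\to\infty$. Their Wronskian $\cW(k)=v_+\p_yv_0-v_0\p_yv_+$ satisfies
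\begin{equation}\label{conn}
v_0=k^{-1}\operatorname{Im}\big(\overline{\cW}\,v_+\big).
\end{equation}
We use the following standard expansion; see \cite[Section 2]{KTT}. \emph{If $\int_0^\infty y|W|dy<\infty$ and $\cH$ has no eigenvalue in $(-\infty,0]$, then its spectrum is purely absolutely continuous, and a function $F(\cH)$ has the kernel}
\begin{equation}\label{spec}
\int_0^\infty F(k^2)\,\theta(y,k)\theta(y',k)\,dk,\qquad \theta=\sqrt{\frac2\pi}\,\frac{k\,v_0}{|\cW|}.
\end{equation}
In our case $\cH\ge0$ by Lemma 2.2. Zero is not an eigenvalue, because $v_0(\cdot,0)$ is a multiple of $\omega h\approx y^{3/2}$. The dispersive estimate of \cite{KTT} concerns the Schr\"odinger group and has no weights, so we derive the bounds we need from \eqref{spec}.

Fix $y>0$ and $\lambda\in2^{\mathbb Z}$. We say that a function of $k\in[\lambda/2,2\lambda]$ has \emph{size} $b$ if it equals $\sum_{\nu=-1}^1e^{i\nu ky}g_\nu(k)$ with $|g_\nu|+\lambda|g_\nu'|\ls b$.

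\head{Lemma 3.1.} {\it The function $\theta(y,\cdot)$ has size $\min(1,\lambda y)^{3/2}$. The functions $\p_y\theta(y,\cdot)$ and $y^{-1}\theta(y,\cdot)$ have size $\lambda\min(1,\lambda y)^{1/2}$.}

\head{Proof.} Write $v_0=y^{3/2}p(y,k)$. Then
\[
p(y,k)=1+\frac12\int_0^ys\Big(1-\frac{s^2}{y^2}\Big)\big(W(s)-k^2\big)p(s,k)\,ds .
\]
For $ky\le2$ we have $\int_0^ys(|W|+k^2)ds\ls1$. Gronwall's inequality, applied to this equation and to its $k$-derivative, gives
\begin{equation}\label{p}
|p|+|y\p_yp|+|k\p_kp|+|ky\p_k\p_yp|\ls1,\qquad|p(y,k)-p(y,0)|\ls k^2y^2 .
\end{equation}
By (H), $p(y,0)=\varpi h/\varpi(0)\gtrsim1$. So there is a fixed $z_0\in(0,\frac12)$ such that $p(z_0/k,k)\gtrsim1$ for all $k>0$.

Next write $v_+=e^{iky}m(ky,k)$ and $V_k(z)=k^{-2}V(z/k)$. Then $|V_k|+|k\p_kV_k|\ls z^{-2}$, and
\[
m(z,k)=1+\int_z^\infty\frac{e^{2i(s-z)}-1}{2i}V_k(s)m(s,k)\,ds,\qquad
\p_zm=-\int_z^\infty e^{2i(s-z)}V_km\,ds .
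\]
For $z\ge z_0$, Gronwall's inequality gives $|m|+|k\p_km|\ls1$. The second formula and the equation $\p_z^2m=V_km-2i\p_zm$ then give
\[
|\p_zm|+|k\p_k\p_zm|+|\p_z^2m|\ls z^{-1}.
\]
Consequently, for $ky\ge z_0$,
\begin{equation}\label{m}
\sum_{j=0}^1\big|(k\p_k)^j(e^{-iky}v_+)\big|+\big|(k\p_k)^j(k^{-1}e^{-iky}\p_yv_+)\big|\ls1 .
\end{equation}

Evaluating $\cW$ and $\cW'$ at $y=1/k$ by \eqref{p} and \eqref{m}, we find $|\cW|+|k\cW'|\ls k^{-1/2}$. Evaluating \eqref{conn} at $y=z_0/k$, we find $k^{-3/2}\ls|\cW|/k$. Hence $|\cW|\approx k^{-1/2}$ for all $k>0$. The lemma now follows from \eqref{p} when $\lambda y\le1$, and from \eqref{conn} and \eqref{m} when $\lambda y\ge1$. \done

\head{Lemma 3.2.} {\it Let $l\in\{6,7\}$, and let $K(t,y,y')$ be the kernel of $e^{it\sqrt{1+\cH}}(1+\cH)^{-l/2}$. Then, for $t\in\R$ and $0\le\sigma\le\frac12$,
\begin{gather}
|K|\ls\jb t^{-\frac12-\sigma}\jb y^\sigma\jb{y'}^\sigma,\label{K1}\\
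|\p_yK|+\frac{|K|}y+\Big(1+\frac1y\Big)|\cH_yK|\ls y^{1/2}\big(\jb t^{-1}+\jb t^{-2}y'^{3/2}\big).\label{K2}
\end{gather}}

\head{Proof.} For $|t|\le1$, take absolute values in \eqref{spec} and use Lemma 3.1. By conjugation it remains to treat $t\ge1$. Insert a dyadic partition of unity in \eqref{spec}. By Lemma 3.1 and $\cH\theta=k^2\theta$, each quantity to be estimated is a sum, over $\lambda\in2^{\mathbb Z}$ and the nine values $z=\nu y+\nu'y'$ with $\nu,\nu'\in\{-1,0,1\}$, of terms
\[
\jb\lambda^{-6}b_\lambda I_{\lambda,z},\qquad I_{\lambda,z}=\int_{\lambda/2}^{2\lambda}e^{i(t\jb k+kz)}g(k)\,dk,\qquad|g|+\lambda|g'|\ls1 .
\]
We may take
\[
b_\lambda=\min(1,\lambda y)^{3/2}\ \text{ for \eqref{K1}},\qquad
b_\lambda=\jb\lambda^2\lambda\min(1,\lambda y)^{1/2}\ \text{ for \eqref{K2}}.
\]
In both cases $b_\lambda$ increases with $\lambda$, and $b_\lambda\ls\lambda^4b_1$ for $\lambda\ge1$.

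The second derivative of the phase is $t\jb k^{-3}$. So van der Corput's lemma \cite[Chapter VIII]{Stein} gives $|I_{\lambda,z}|\ls\jb\lambda^{3/2}t^{-1/2}$. Put $\hat\lambda=\min(\lambda,1)$, and call $\lambda$ stationary if $\hat\lambda/8\le|z|/t\le8\hat\lambda$. On the domain of integration $\hat\lambda/3\le k/\jb k\le2\hat\lambda$. Thus, if $\lambda$ is not stationary, the first derivative of the phase is monotone and has modulus $\gtrsim t\hat\lambda$, so that
\[
|I_{\lambda,z}|\ls\min\big(\lambda,(t\hat\lambda)^{-1}\big).
\]
There are only $O(1)$ stationary $\lambda\le1$, and every stationary $\lambda$ satisfies
\[
\hat\lambda\le\ell:=\min\big(1,8(y+y')/t\big).
\]
Since $\sum_{\lambda\ge1}\lambda^{-6+4+3/2}<\infty$, the whole sum is bounded by a constant times
\begin{equation}\label{sum}
\sum_\lambda\jb\lambda^{-6}b_\lambda\min\Big(\lambda,\frac1{t\hat\lambda}\Big)+t^{-1/2}b_\ell .
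\end{equation}

For \eqref{K1} we may assume $y\le y'$, as $K$ is symmetric. The first term of \eqref{sum} is $\ls\min(t^{-1/2},y/t)$, and the second is $\ls t^{-1/2}\min(1,yy'/t)^{3/2}$. Both are $\ls t^{-1/2}\min(1,yy'/t)^{1/2}$, which implies \eqref{K1}.

For \eqref{K2}, the first term of \eqref{sum} is $\ls t^{-1}\sum_\lambda\jb\lambda^{-3}(\lambda y)^{1/2}\ls y^{1/2}t^{-1}$. The second is $\ls t^{-1/2}\ell\min(1,\ell y)^{1/2}$. If $y'\le y$, this is at most $t^{-1/2}\ell^{1/2}\ls y^{1/2}t^{-1}$. If $y'\ge y$, it is at most $t^{-1/2}\ell^{3/2}y^{1/2}\ls y^{1/2}t^{-2}y'^{3/2}$. \done

\head{Lemma 3.3.} {\it Let $S(t)$ be $e^{it\sqrt A}$ or $e^{it\sqrt A}A^{-1/2}$. For radial Schwartz functions $g$,
\begin{align}
|\nabla^\alpha S(t)g|&\ls\jb a^{-1-\eta}\jb t^{-1+\eta}\|g\|_{|\alpha|+10,\frac12-\eta},\qquad|\alpha|\le n,\label{L1}\\
[S(t)g]&\ls\jb t^{-1}\|g\|_{10,0}+\jb t^{-2}\|g\|_{10,\frac32},\label{L2}\\
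\big\|[S(t)g]\big\|_{L^4_t(\R)}&\ls\|g\|_{H^{10}}.\label{L3}
\end{align}}

\head{Proof.} Let $j$ be the integer with $|\alpha|+3\le2j\le|\alpha|+4$. The function $\omega^{-1}\approx a^{-3/2}$ is locally square integrable in $\R^4$. So interior elliptic estimates and Sobolev embedding give, for radial $\psi$ and $0\le\sigma\le\frac12$,
\begin{equation}\label{ell}
|\nabla^\alpha\psi(X)|\ls\sum_{i\le j}\|A^i\psi\|_{L^2(B(X,1))}\ls\jb a^{\sigma-\frac32}\sum_{i\le j}\|\jb y^{-\sigma}\omega A^i\psi\|_{L^\infty}.
\end{equation}
Moreover,
\[
\omega A^iS(t)g=\int_0^\infty K(t,y,y')\,(\omega A^{i+3}g)(y')\,dy',\qquad
\int_0^\infty\jb y^\sigma|\omega A^{i+3}g|\,dy\ls\|g\|_{2i+6,\sigma},
\]
the last bound being valid for $0\le\sigma\le\frac32$. Thus \eqref{K1} with $\sigma=\frac12-\eta$ yields \eqref{L1}.

By \eqref{L}, $c^2\Delta\psi+\cL\psi$ is a combination of $\psi$ and $D\psi$ with coefficients $O(\jb a^{-1})$. Also $|\p_y\omega|\ls\omega/y$. Hence, with $v=\omega\psi$,
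\[
[\psi]\ls\sup_{y>0}y^{-1/2}\Big(|\p_yv|+\frac{|v|}y+\Big(1+\frac1y\Big)|\cH v|\Big),
\]
and \eqref{L2} follows from \eqref{K2}.

Finally, \eqref{K1} with $\sigma=0$ and $l=6$, the Hardy--Littlewood--Sobolev inequality in $t$, and the $TT^*$ argument give
\[
\|e^{it\sqrt{1+\cH}}(1+\cH)^{-3/2}v\|_{L^4_tL^\infty_y}\ls\|v\|_{L^2}.
\]
By \eqref{ell}, $[\psi]\ls\sum_{i\le3}\|\omega A^i\psi\|_{L^\infty}$. So the left side of \eqref{L3} is $\ls\|A^{9/2}g\|_{L^2}\ls\|g\|_{H^{10}}$. \done

\section{On the analysis of the quadratic terms}

\head{Lemma 4.1.} {\it There is a radial function $B$ on $[0,T]\times\R^4$, smooth in $t$ and Schwartz in $X$, such that $\tilde\phi=\phi-B$ solves $\p_t^2\tilde\phi+A\tilde\phi=\cR$ and, for $|\alpha|\le n+12$,
\begin{gather}
|\p^\alpha B|\ls\ve_1^2\tau^{2\delta}d^2\jb a^{-1},\qquad|\p^\alpha\tilde\phi(0,X)|\ls\ve\jb a^{-5},\label{B}\\
|\p^\alpha\cR|\ls\ve_1^2\tau^{3\delta}d^2\jb a^{-2}.\label{R}
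\end{gather}}

\head{Proof.} Call a term \emph{admissible} if it satisfies \eqref{R}. Every estimate below uses at most $n+20$ derivatives of $\phi$, so \eqref{interp} applies.

\smallskip
{\bf Step 1: the critical term.} By \eqref{interp} and the decay of $\beta$, the term $Q$ is admissible. Let $\gamma_0=-2-P''(1)$. By \eqref{qQ}, $q-\gamma_0D\phi$ is a combination of $\phi$, $(\bar\rho-1)D\phi$ and $(D\phi)^2$ whose coefficients are smooth functions of $(\bar\rho,\phi,D\phi)$. Since $d\le\jb a^{-1}$, the product $(q-\gamma_0D\phi)\Delta\phi$ is admissible. Also
\[
D\phi\,\Delta\phi=a\,\p_a\phi\,\p_a^2\phi+3|\nabla\phi|^2,
\]
and the last term is admissible.

Take a smooth $\chi$ with $\chi(a)=0$ for $a\le1$ and $\chi(a)=1$ for $a\ge2$. Regard $z=\chi\phi$ as a function of $(t,a)\in[0,T]\times\R$ that vanishes for $a\le1$. Quadratic terms supported in $\{|X|\le2\}$ are admissible. Hence
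\begin{equation}\label{crit}
q\Delta\phi+Q=\gamma_0\,a\chi\,z_1z_2+\text{admissible terms},\qquad z_1=\p_az,\quad z_2=\p_a^2z .
\end{equation}

Let $\mathbb K=\p_t^2-\p_a^2+1$. On $a\ge1$, the operator $\cL+\p_a^2$ has order at most two, and its coefficients and their derivatives are $O(1/a)$. So \eqref{KG}, \eqref{interp} and $d\le\jb a^{-1}$ give
\begin{equation}\label{z}
|\p_{t,a}^\alpha z|\ls\ve_1\tau^\delta d\jb a^{-1},\qquad
|\p_{t,a}^\alpha\mathbb Kz|\ls\ve_1\tau^{2\delta}d\jb a^{-2},\qquad|\alpha|\le n+18 .
\end{equation}

\smallskip
{\bf Step 2: the one-dimensional normal form.} Let $\mathcal G$ be the function on $\R^2$ whose Fourier transform is $\big(3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2)\big)^{-1}$. After a linear change of variables it is a multiple of the Bessel function $K_0$. So it has a logarithmic singularity and decays exponentially. Define
\[
\Pi(g_1,g_2)(a)=\int_{\R^2}\mathcal G(b_1,b_2)\,g_1(a-b_1)\,g_2(a-b_2)\,db_1db_2 .
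\]
We have $d(t,a-b)\ls\jb b^2d(t,a)$ and $\jb{a-b}^{-1}\ls\jb b\jb a^{-1}$. Therefore, if $g_1$ and $g_2$ are bounded by weights as in \eqref{z}, then $\Pi(g_1,g_2)$ is bounded by a constant times their product. Put
\[
B_0=\Pi(z_1,z_2)+2\Pi(\p_az_1,\p_az_2)+2\Pi(\p_tz_1,\p_tz_2).
\]
To each of the three terms we apply the identity
\[
\mathbb K\Pi(g_1,g_2)=\Pi(\mathbb Kg_1,g_2)+\Pi(g_1,\mathbb Kg_2)+2\Pi(\p_tg_1,\p_tg_2)-2\Pi(\p_ag_1,\p_ag_2)-\Pi(g_1,g_2),
\]
and then substitute $\p_t^2z_i=\p_a^2z_i-z_i+\mathbb Kz_i$. Consider the terms that contain no $\mathbb Kz_i$. Apart from the factor $\hat{\mathcal G}$, the bilinear symbol acting on $(\p_tz_1,\p_tz_2)$ is
\[
2(1-2\xi_1\xi_2)+2(2\xi_1\xi_2-1)=0,
\]
and the one acting on $(z_1,z_2)$ is
\[
4(1+\xi_1^2)(1+\xi_2^2)-(1-2\xi_1\xi_2)^2=3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2).
\]
Hence $\mathbb KB_0=z_1z_2+B_1$. Here $B_1$ is a finite linear combination of terms $\Pi(g_1,g_2)$ in which one argument is a derivative of $\mathbb Kz$ of order at most $3$ and the other is a derivative of $z$ of order at most $4$. By \eqref{z},
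\begin{equation}\label{B0}
|\p_{t,a}^\alpha B_0|\ls\ve_1^2\tau^{2\delta}d^2\jb a^{-2},\qquad
|\p_{t,a}^\alpha B_1|\ls\ve_1^2\tau^{3\delta}d^2\jb a^{-3},\qquad|\alpha|\le n+14 .
\end{equation}

\smallskip
{\bf Step 3: conclusion.} Let $B=\gamma_0a\chi B_0$. It vanishes for $a\le1$, so it is a smooth radial function on $\R^4$. The difference $(\p_t^2+A)B-\gamma_0a\chi\mathbb KB_0$ is a combination of $B_0$, $\p_aB_0$ and $\p_a^2B_0$. Its coefficients are supported in $a\ge1$ and are bounded together with their derivatives. By \eqref{B0}, this difference is admissible, and so is $a\chi B_1$. With \eqref{crit}, this proves \eqref{R}.

The first bound in \eqref{B} follows from \eqref{B0}. At $t=0$, \eqref{data} gives $|\p^\alpha B|\ls\ve^2\jb a^{-9}$, and the second bound follows. \done

\head{Lemma 4.2.} {\it For $i+j\le n+12$ and $0\le\sigma\le\frac32$,
\begin{equation}\label{src}
\|\p_t^i\tilde\phi(0)\|_{j,\sigma}\ls\ve,\qquad
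\|\p_t^i\cR\|_{j,\sigma}\ls\ve\tau^{\sigma-\frac32+3\delta},\qquad
\|\p_t^i\cR\|_{H^j}\ls\ve\tau^{-2+3\eta}.
\end{equation}}

\head{Proof.} The first bound follows from \eqref{B}. For the others we use \eqref{R}, $\ve_1^2\le\ve$ and $3\delta<\eta$. Since $-1<\sigma-\frac12-2\eta<1$,
\[
\int_0^\infty d^2\jb a^{\sigma-2}a^{3/2}da\le\tau^{2\eta}\int_0^\infty\frac{\jb a^{\sigma-\frac12-2\eta}}{(\tau+\jb a)^2}\,da\ls\tau^{\sigma-\frac32}.
\]
Likewise $\int_0^\infty d^4\jb a^{-4}a^3da\le\tau^{4\eta-4}\int_0^\infty\jb a^{-1-4\eta}da\ls\tau^{4\eta-4}$. \done

\section{Decay estimates of solutions}

Both estimates of this section come from Duhamel's formula
\begin{equation}\label{duh}
\p_t^i\tilde\phi(t)=\cos(t\sqrt A)\,\p_t^i\tilde\phi(0)+\frac{\sin(t\sqrt A)}{\sqrt A}\,\p_t^{i+1}\tilde\phi(0)+\int_0^t\frac{\sin((t-s)\sqrt A)}{\sqrt A}\,\p_t^i\cR(s)\,ds .
\end{equation}

\head{Lemma 5.1.} {\it For $t\le T$, $a\le2C_0\tau$ and $|\alpha|\le n$, we have $\jb a|\p^\alpha\phi|\ls\ve d$.}

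\head{Proof.} By \eqref{duh}, \eqref{L1} and \eqref{src} with $\sigma=\frac12-\eta$,
\[
\jb a^{1+\eta}|\p^\alpha\tilde\phi|\ls\ve\tau^{-1+\eta}+\ve\int_0^t\jb{t-s}^{-1+\eta}(1+s)^{-1-\eta/4}ds\ls\ve\tau^{-1+\eta}.
\]
For $a\le2C_0\tau$ we have $\jb a^{-\eta}\tau^{-1+\eta}\ls d$. Finally, $\jb a|\p^\alpha B|\ls\ve\tau^{2\delta}d^2\le\ve d$ by \eqref{B}. \done

The growth of the energy will be governed by
\[
\Theta(t)=\sum_{i\le n}[\p_t^i\phi(t)].
\]
By \eqref{interp}, $\Theta\ls\ve_1$. The next lemma recovers, on average, the rate $t^{-1}$ without loss.

\head{Lemma 5.2.} {\it For $t\le T$, we have $\int_0^t\Theta(s)\,ds\ls\ve_1(1+\log\tau)$.}

\head{Proof.} By \eqref{B}, $[\p_t^iB]\ls\ve\tau^{-2+3\eta}$ for $i\le n$, which is integrable. So it suffices to prove
\begin{equation}\label{dyad}
\int_I[\p_t^i\tilde\phi(t)]\,dt\ls\ve,\qquad I=[\Lambda,2\Lambda]\cap[0,T],\quad1\le\Lambda\le T,\quad i\le n .
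\end{equation}
Let $t\in I$. By \eqref{L2} and \eqref{src}, the first two terms of \eqref{duh} contribute $O(\ve/\Lambda)$ to $[\p_t^i\tilde\phi(t)]$. We split the integral in \eqref{duh} at $s_0=\frac12\Lambda^{9/10}$.

For $s\le s_0$ we have $t-s\ge\Lambda/2$. By \eqref{L2} and \eqref{src}, this part contributes at most a constant times
\[
\ve\int_0^{s_0}\Big(\Lambda^{-1}(1+s)^{-\frac32+3\delta}+\Lambda^{-2}(1+s)^{3\delta}\Big)ds\ls\frac\ve\Lambda,
\]
because $\frac9{10}(1+3\delta)<1$. After integration over $I$, these contributions are $O(\ve)$.

For $s\ge s_0$ we integrate in $t$ first. H\"older's inequality, \eqref{L3} and \eqref{src} give
\[
\int_I\int_{s_0}^t[S(t-s)\p_t^i\cR(s)]\,ds\,dt\ls\Lambda^{\frac34}\int_{s_0}^T\|\p_t^i\cR(s)\|_{H^{10}}\,ds\ls\ve\,\Lambda^{\frac34-\frac9{10}(1-3\eta)} .
\]
The exponent is negative since $\eta\le\frac1{20}$. This proves \eqref{dyad}. \done

\section{Energy estimates of solutions}

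We commute \eqref{KG} only with $\p_t$, which leaves the coefficients of $A$ unchanged. Let $G=c^2+q$, so that $G=c^2+O(\ve_1)$. For $0\le j\le2n-1$ set
\[
\psi_j=\p_t^j\phi,\qquad e_j=\frac{\bar\rho}2\big((\p_t\psi_j)^2+G|\nabla\psi_j|^2+(1+U)\psi_j^2\big),
\]
and define
\[
\mathcal E(t)=\sum_{j=0}^{2n-1}\int_{\R^4}w^2e_j\,dX .
\]

\head{Lemma 6.1.} {\it On $[0,T]$, we have $\mathcal E(t)\approx E(t)^2$.}

\head{Proof.} Only the lower bound for $\mathcal E$ needs proof. Write $w^2=1+(w^2-1)$. By Lemma 2.2 (2) and the smallness of $q$, the integral $\int e_j\,dX$ controls $\|\psi_j\|^2_{L^2}+\|\p\psi_j\|_{L^2}^2$. On the support of $w^2-1$ we have $1+U\ge\frac12$. Hence $\mathcal E^{1/2}$ controls all terms of $E$ that contain at most one space derivative.

Next we claim that
\begin{equation}\label{prod}
\|w\,\p^\alpha(q\Delta\phi+Q)\|_{L^2}\ls\ve_1E,\qquad|\alpha|\le2n-2 .
\end{equation}
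By \eqref{qQ} and the decay of $\beta$, each term produced by the chain rule is bounded by a constant times $\jb a^{k-1}\prod_{i=1}^k|\p^{\alpha_i}\phi|$ with $k\ge2$. All the $|\alpha_i|$ are at most $2n$, and all but one are at most $n+2$. So \eqref{prod} follows from \eqref{interp}.

The derivatives of $w$ are bounded and $w\ge1$. Thus, for $i+l\le2n-2$,
\[
\|w\nabla^{l+2}\psi_i\|_{L^2}\ls\|w\nabla^l\Delta\psi_i\|_{L^2}+\sum_{l'\le l+1}\|w\nabla^{l'}\psi_i\|_{L^2}.
\]
By \eqref{KG},
\[
c^2\Delta\phi=\p_t^2\phi+(1+U)\phi-\bar\rho^{-1}\nabla(\bar\rho c^2)\cdot\nabla\phi-q\Delta\phi-Q.
\]
So the terms of $E$ with $l+2$ space derivatives are controlled by those with at most $l+1$ space derivatives and by $\ve_1E$. Induction on $l$ gives $E\ls\mathcal E^{1/2}+\ve_1E$, and the last term is absorbed. \done

\head{Lemma 6.2.} {\it On $[0,T]$, we have $E(t)\ls\ve\,\tau^{C_1\ve_1}$, where $C_1$ is independent of $M$ and $T$.}

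\head{Proof.} Applying $\p_t^j$ to \eqref{KG} gives
\[
\bar\rho\,\p_t^2\psi_j-\dive(\bar\rho G\nabla\psi_j)+\bar\rho(1+U)\psi_j=\bar\rho F_j-\nabla(\bar\rho q)\cdot\nabla\psi_j,
\]
where
\[
F_j=\sum_{i=1}^j\binom ji\p_t^iq\,\Delta\psi_{j-i}+\p_t^jQ .
\]
Multiply by $w^2\p_t\psi_j$ and integrate. With $w'=w_0'(a-C_0\tau)\ge0$, we obtain
\begin{align*}
\frac d{dt}\int w^2e_j\,dX={}&-2\int ww'\big(C_0e_j+\bar\rho G\,\p_t\psi_j\,\p_a\psi_j\big)dX\\
&+\int w^2\Big(\frac{\bar\rho}2\p_tq\,|\nabla\psi_j|^2+\p_t\psi_j\big(\bar\rho F_j-\nabla(\bar\rho q)\cdot\nabla\psi_j\big)\Big)dX .
\end{align*}
The first line is nonpositive, because $\sqrt G\le C_0$ and $1+U>0$ on the support of $w'$.

The function $q$ depends smoothly on $(\bar\rho,\phi,J)$ and vanishes when $\phi=0$ and $J=1$. Since $\p_aJ=a\Delta\phi$ and $|\nabla\phi|\le[\phi]$, we get
\[
|q|+|\p_tq|+|\nabla q|\ls\Theta .
\]

Each term of $F_j$ is a bounded function times a product of at least two factors of the form $\psi_i$, $D\psi_i$ or $\Delta\psi_i$. Each factor contains at most $2n$ derivatives of $\phi$. The indices $i$ add up to at most $2n+1$, so all but the largest are at most $n$. We put a factor with the largest index in the weighted $L^2$ norm, and bound each of the others by $\Theta\ls1$. If that factor is $D\psi_i$, it carries an extra weight $a$. But then the term also contains $\beta$ or a factor $\Delta\psi_{i'}$ with $i'\le n$, and we have $a|\beta|\ls1$ and $a|\Delta\psi_{i'}|\le\Theta$. In all cases $\|wF_j\|_{L^2}\ls\Theta E$.

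By Lemma 6.1, we conclude that $\frac d{dt}\mathcal E\le C\Theta\,\mathcal E$. By \eqref{data}, $\mathcal E(0)\ls\ve^2$. Gronwall's inequality and Lemma 5.2 finish the proof. \done

\section{Proof of Theorem 1.1}

\head{Proof of Theorem 1.1.} By Lemma 2.2, the vortex $(\rho_*,\Omega_*)$ satisfies (H). Let $(\bar\rho,\bar\Omega)$ be given by Lemma 2.3, and put $\bar u=\bar\Omega x^\perp$. By \eqref{data}, both inequalities of \eqref{boot} hold at $t=0$ with $\ve_1/2$ in place of $\ve_1$, if $M$ is large.

Suppose that \eqref{boot} holds on $[0,T]$, and that $C_1\ve_1\le\delta$. Then Lemma 6.2 gives $E(t)\ls\ve\tau^\delta$. For $a\ge2C_0\tau$ we have $w\approx\jb a$ and $d\approx\tau^\eta\jb a^{-1-\eta}$. So in this region \eqref{sob} yields
\[
\jb a|\p^\alpha\phi|\ls\ve\tau^\delta\jb a^{-3/2}\ls\ve d,\qquad|\alpha|\le n .
\]
Lemma 5.1 gives the same bound for $a\le2C_0\tau$. Thus, with $C_2$ independent of $M$ and $T$,
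\begin{equation}\label{final}
E(t)\le C_2\ve\tau^\delta,\qquad\sum_{|\alpha|\le n}\jb a|\p^\alpha\phi|\le C_2\ve d\qquad\text{on }[0,T].
\end{equation}
Fix $M\ge2C_2$. Then choose $\ve_0$ so small that $M^2\ve_0\le1$, $C_1M\ve_0\le\delta$, and the earlier smallness conditions hold. Now \eqref{final} improves \eqref{boot} by a factor $\frac12$. Since $\phi$ is smooth in $t$ with values in $\Se$, a continuity argument shows that \eqref{final} holds on the whole interval of existence.

It remains to return to Eulerian variables. For $\xi\in\R^2$ and $a=|\xi|$, let $\Xi(t,\xi)=\xi\sqrt{1+2\phi(t,a)}$. By \eqref{final}, $\Xi-\xi$, $\p_t\Xi$ and $J-1$ are $O(\ve d)$, together with their $\xi$-derivatives of order at most three. Hence $\Xi(t,\cdot)$ is a diffeomorphism of $\R^2$ close to the identity, and $d(t,|\Xi|)\approx d(t,a)$. By Lemma 2.1,
\[
\rho(t,\Xi)=\frac{\bar\rho(a)}J,\qquad u(t,\Xi)=\p_t\Xi+\Big(\frac{\mu(a)}{1+2\phi}-\frac f2\Big)\Xi^\perp .
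\]
So $(\rho,u)(t,\Xi)-(\bar\rho,\bar u)(\xi)$ is $O(\ve d)$, together with two derivatives. The same is true of $(\bar\rho,\bar u)(\Xi)-(\bar\rho,\bar u)(\xi)$. Subtracting and composing with $\Xi^{-1}$ gives \eqref{main} on the interval of existence.

In particular $\|(\rho,\rho^{-1},u)\|_{W^{1,\infty}}$ stays bounded. By the continuation criterion of Section 2, the solution is global. \done

\end{document}
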